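\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\save}{\mathrm{save}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\widetilde}

\title{Approximating Densest Subgraph of Disks and Other\\
Planar Objects in $O(n\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ disks in the plane, we wish to find a subset that maximizes
the number of intersecting pairs per disk. Har-Peled and Rahul computed
a $(1+\eps)$-approximation in
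$O(n\eps^{-2}(\eps^{-2}+\log\log n)\log^2 n)$ expected time. We reduce
this to $O(n\log n+n/\eps^{1+\gamma})$, for any fixed $\gamma>0$. The
success probability is constant, and it becomes high if the second term
is multiplied by $\log n$. The same bounds hold for segments and for
polygons of constant size. With an exponent below $2$ in place of
$1+\gamma$, they hold for every family of connected planar objects of
constant description complexity. The term $n\log n$ is optimal for
algebraic decision trees, and a polynomial dependence on $1/\eps$ is
necessary unless Hopcroft's problem can be solved polynomially faster
than is known.
\end{abstract}

\section{Introduction}

Let $e(S)$ be the number of edges induced by a set $S$ of vertices in a
graph with $n$ vertices and $m$ edges. The \emph{densest subgraph
problem} asks for a nonempty set that maximizes the \emph{density}
$e(S)/|S|$.

\paragraph{Exact algorithms for densest subgraph.}
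Goldberg \cite{g84} solved the problem with a logarithmic number of
minimum cut computations. With the flow algorithm of Chen et al.\
\cite{cklpps22}, this takes $(n+m)^{1+o(1)}$ time.

\paragraph{Approximation algorithms for densest subgraph.}
Greedy peeling gives a factor of $2$ in linear time \cite{c00}. A factor
of $1+\eps$ can be obtained in $O((n+m)\eps^{-2}\log n)$ time
\cite{bgm14}, or in $O((n+m)\eps^{-1}\log^2 n)$ time \cite{cqt22}.
Recently, Grigorescu and Taziki \cite{gt26} removed the logarithms in
$n$, with a running time of $O((n+m)\eps^{-3}\log(1/\eps))$. It is also
known that a uniform sample of $O(\eps^{-2}n\log n)$ edges determines a
$(1+\eps)$-approximation \cite{mtvv15,ehw16}.

\paragraph{Geometric intersection graphs.}
When the vertices are geometric objects and the edges are the
intersecting pairs, the input has size $O(n)$, while $m$ may be
quadratic. Har-Peled and Rahul \cite{hr25} showed how to sample edges of
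a disk graph almost uniformly without listing them. This gave a
near-linear time $(1+\eps)$-approximation, which is the closest work to
ours and the fastest one we know of. They also suggested that
$O(n\log n)$ time should suffice for a $(2+\eps)$-approximation, when
$\eps$ is fixed.

\subsection{Problem statement and our results}

We are given $n$ objects in the plane, and must return a subset whose
density is at least $1/(1+\eps)$ times the maximum.
Figure~\ref{fig:results} lists the bounds.

\paragraph{A $(1+\eps)$-approximation.}
For disks, Theorem~\ref{theo:main} gives expected time
$O(n\log n+n\eps^{-1-\gamma}\log(1/\varphi))$, where $\varphi$ is the
failure probability. For fixed $\eps$ this is $O(n\log n)$, even when
$\varphi$ is polynomially small. The exponent of $1/\eps$ drops from $4$
to $1+\gamma$, so the running time can be well below the size of the
uniform sample mentioned above. The algorithm does not use fatness, and
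it applies to segments, triangles, ellipses, algebraic arcs, and so on.

\paragraph{Lower bounds.}
Any constant factor approximation needs $\Omega(n\log n)$ time in the
randomized algebraic decision tree model (Theorem~\ref{theo:lb}). An
exponent of $1/\eps$ below $1/6$ would break the $n^{4/3}$ barrier for
Hopcroft's problem (Theorem~\ref{theo:hopcroft}). We do not close the
gap between the exponents $1/6$ and $1$.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
\hline
Objects & Time for a $(1+\eps)$-approximation & Ref\\
\hline
Disks & $O(n\eps^{-2}(\eps^{-2}+\log\log n)\log^2 n)$ & \cite{hr25}\\
\hline
Disks, segments, $O(1)$-gons &
$O(n\log n+n\eps^{-1-\gamma}\log\frac1\varphi)$ &
Theorem~\ref{theo:main}\\
$d\ge3$ degrees of freedom &
$O(n\log n+n\eps^{-2+4/(d+1)-\gamma}\log\frac1\varphi)$ &
Theorem~\ref{theo:main}\\
\hline
Congruent disks & $\Omega(n\log n)$ & Theorem~\ref{theo:lb}\\
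\hline
\end{tabular}
\caption{The previous bound, which holds with high probability, and the
new ones.}
\label{fig:results}
\end{figure}

\paragraph{From sampling edges to refining an order.}
The main new step is in Section~\ref{sec:small}. Order the vertices, and
charge each edge to its lower endpoint. Then $e(X)$ is the total charge
of $X$, minus the number of edges going up from $X$ to its complement.
The charges can be estimated by range counting. If the order is good,
the subtracted term is small for every nearly optimal $X$, and about
$1/\eps$ random edges per vertex estimate it well enough. We reach such
an order by repeatedly sampling, solving a minimum-cost flow problem on
the sample, and sorting by the optimal potentials. The potentials may
overfit the sample, but only to the extent that vertices move. We show
that this error halves in every iteration.

\paragraph{Borrowed ideas.}
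Charging edges to endpoints is the dual of Charikar's linear program
\cite{c00}. Sampling relative to a current solution is in the spirit of
Karger and Levine \cite{kl15} and of Clarkson \cite{c95}. Our outer
loop discards objects while increasing the accuracy, as in the carving
scheme of \cite{gt26}. Applying planar separators to a cutting is a
known technique, see for example \cite{h14}. So is grouping vertices
with almost equal neighborhoods in graphs of bounded VC dimension
\cite{ls10,fps19}.

\section{Preliminaries}

\subsection{Definitions}

A family of objects has \emph{$d$ degrees of freedom} if its members are
compact connected sets of the form $\{p\in\mathbb{R}^2:\Phi(p,a)\}$,
where $a\in\mathbb{R}^d$ and $\Phi$ is a fixed semi-algebraic formula.
The boundary of such an object consists of $O(1)$ $x$-monotone algebraic
arcs. We take $d\ge3$ and put
\[
  \tau=2-\frac{4}{d+1}\in[1,2).
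\]
For disks, $d=3$ and $\tau=1$. We also put $\tau=1$ for segments and
simple polygons with $O(1)$ vertices, which we call \emph{polygons};
Lemma~\ref{lemma:count} justifies this.

The input $\D$ consists of $n$ objects of a fixed family, in general
position. We use the real RAM, in which algebraic operations of constant
complexity, and drawing a uniform or geometric random variable, take
constant time. \emph{High probability} means $1-n^{-c}$, for a constant
$c$ of our choice. We write $\gamma$ for an arbitrarily small positive
constant and $C$ for a sufficiently large one.

For sets of objects, $e(X)$ counts the intersecting pairs in $X$, and
$e(X,Y)$ counts those between disjoint sets $X$ and $Y$. Let
$\nabla(X)=e(X)/|X|$, and let $\rho(U)$ be the largest density of a
subset of $U$, with $\rho(\emptyset)=0$. If $\D$ has no intersecting
pair then every output is optimal, so assume $\rho(\D)\ge1/2$. Distinct
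densities differ by at least $1/n^2$, so we may also assume
$\eps\ge1/n^3$.

\begin{observation}\label{obs:remove}
If $S$ is a densest subset of $U$ and $X\subseteq S$, then
$e(S)-e(S\setminus X)\ge\rho(U)|X|$, because
$e(S\setminus X)\le\rho(U)|S\setminus X|$.
\end{observation}

\subsection{Known tools}

\begin{fact}[Cuttings \cite{bs95}]\label{fact:cutting}
Given $k$ $x$-monotone algebraic arcs of constant complexity with $\chi$
intersection points, and $1\le r\le k$, one can subdivide the plane into
$O(r+\chi r^2/k^2)$ pseudo-trapezoidal cells, so that each closed cell
meets $O(k/r)$ arcs. Computing the cells and the arcs meeting each of
them takes $O(k\log k+\chi r/k)$ expected time.
\end{fact}

The result is stated in \cite{bs95} for segments. Its proof, by
incremental construction \cite{cs89} followed by resampling \cite{cf90},
is the same for arcs; see also \cite{h00}.

\begin{fact}[Separators \cite{lt80}]\label{fact:sep}
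Given a planar graph on $M$ vertices and $b\ge1$, one can find in
$O(M\log M)$ time $O(M/\sqrt b)$ vertices whose removal leaves
components with at most $b$ vertices each.
\end{fact}

\begin{fact}[Range counting {\cite[Corollary A.6]{aaeks22}}]
\label{fact:count}
Consider two sets of at most $k$ items, each described by $O(1)$ reals.
Consider a predicate on pairs that is a Boolean combination of $O(1)$
polynomial inequalities of bounded degree, each involving at most $d$
reals of either item. In $O(k^{2d/(d+1)+\gamma})$ expected time one can
partition the satisfying pairs into bicliques, and hence count the
partners of every item.
\end{fact}

\begin{fact}[Nets \cite{hw87,m02}]\label{fact:net}
Let $V$ be a finite set of objects, and let $\Gamma(u)$ be the set of
objects of $V$ that intersect $u$. The sets $\Gamma(u)$ have $r^{O(1)}$
distinct traces on any $r\ge2$ objects. With probability at least $1-p$,
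a random sample of $O(\eta^{-1}\log\frac{2}{\eta p})$ objects of $V$
hits every symmetric difference $\Gamma(u)\triangle\Gamma(u')$ of size
more than $\eta|V|$.
\end{fact}

\begin{fact}[Potentials]\label{fact:flow}
Consider a directed multigraph of size $s$, with integers $b_v$ on its
vertices and nonnegative integers $w_a,t_a$ on its arcs. Let $R$ be a
positive integer, and let $W$ bound all the absolute values. A vector
$\Delta$ with entries in $\{0,\dots,R\}$ that maximizes
\[
  \sum_v b_v\Delta_v-\sum_{a=(v,u)}w_a\,(\Delta_v-\Delta_u-t_a)_+
\]
can be computed in $s^{1+o(1)}\log^{O(1)}W$ expected time. Here
$x_+=\max(x,0)$.
\end{fact}

Indeed, this is the dual of a minimum-cost flow problem with supplies
$b_v$, capacities $w_a$ and costs $t_a$ \cite{amo93}. The bounds on
$\Delta$ become uncapacitated arcs to and from an extra root. An optimal
flow is found by \cite{cklpps22,b23}, and integral potentials are found
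by one shortest path computation in its residual graph \cite{bnw22}.

\section{From objects to bags and pieces}
\label{sec:bags}

In Sections~\ref{sec:bags} and~\ref{sec:test} we fix a set
$U\subseteq\D$ of $\nu\ge1$ objects, and an accuracy $\xi$, which is a
power of two below a small constant. The notation $O^*(\cdot)$ hides a
factor of $\xi^{-\gamma}$.

\subsection{The construction}

Given a subdivision of the plane, the \emph{bag} $B_c$ of a cell $c$ is
the set of objects of $U$ that meet the closed cell. Two cells are
\emph{adjacent} if they share a curve on their boundaries. The adjacency
graph is planar and is computed by a plane sweep.

\begin{lemma}\label{lemma:bags}
In $O(\nu\log n)$ expected time one can compute an integer $\kappa\ge1$,
a subdivision and its bags, such that with high probability there are
$O(\nu/\kappa)$ cells, every bag has at most $\kappa$ objects,
$e(U)\le\kappa\nu$, and $\kappa=O(\rho(U)+1)$.
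\end{lemma}

\begin{proof}
Test $C\nu\log n$ random pairs for intersection. By Chernoff's
inequality, with high probability this yields an integer $\kappa_0$ with
$e(U)/\nu+1\le\kappa_0=O(e(U)/\nu+1)$. The $O(\nu)$ boundary arcs then
have $O(\kappa_0\nu)$ intersection points. So for any $k$ with
$\kappa_0\le k=O(\nu)$, Fact~\ref{fact:cutting} gives $O(\nu/k)$ cells,
each meeting $O(k)$ arcs, in $O(\nu\log n)$ expected time.

An object that meets a cell either has an arc meeting it, or contains
it. Traverse the adjacency graph from an unbounded cell, maintaining the
set of objects that contain the current cell. A step affects only
objects with an arc meeting one of the two cells involved. Thus the
traversal takes $O(\nu)$ time.

Do this first with $k=\kappa_0$, and let $D$ be the largest number of
objects that contain one cell. These objects form a clique, so
$D\le2\rho(U)+1$. Moreover, every point of the plane lies in at most
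$D+O(\kappa_0)$ objects. Now repeat with $k=\kappa_0+D$. Every bag has
size $O(k)$, so all bags are listed in $O(\nu)$ time. Take $\kappa=Ck$.
\end{proof}

From here on we condition on the conclusion of Lemma~\ref{lemma:bags}.
Every later step takes polynomial time regardless, so a failure has a
negligible effect on the expected running time.

\begin{lemma}\label{lemma:pieces}
In $O(\nu\log n)$ time one can compute a set $\partial\subseteq U$ with
$|\partial|\le\xi\nu$, and a partition of $U\setminus\partial$ into
$O(\nu/\kappa)$ \emph{pieces}. Each piece $\Pi$ owns $O(\xi^{-2})$
cells, including all the cells met by its objects, and no cell has two
owners.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:sep} to the adjacency graph with $b=C/\xi^2$. Let
$\partial$ be the union of the bags of the removed cells. Its size is
$O(\nu/\sqrt b)$, which is at most $\xi\nu$. Objects are connected, so
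the cells met by an object induce a connected subgraph. For an object
outside $\partial$, this subgraph lies in one component. Group these
objects by component.
\end{proof}

Consequently, no edge joins two pieces. Let $V_\Pi$ be the union of the
bags of the cells owned by $\Pi$. It contains $\Pi$ and all its
neighbors, and $V_\Pi\setminus\Pi\subseteq\partial$. Let
$N=\Theta(\kappa/\xi^2)$ be an integer upper bound on all the sizes
$|V_\Pi|$.

\subsection{Sampling and counting}

Every ordered pair $(v,u)$ of intersecting objects has a \emph{witness}
point in $v\cap u$. For polygons, scan the pairs of edges in a fixed
order and take the first crossing point. If there is none, take the
first vertex of the polygon that lies inside the other one. For all
other families, take the lexicographically smallest point of $v\cap u$.

Assign each point of the plane to one cell containing it, breaking ties
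by a fixed symbolic perturbation. The \emph{home} of $(v,u)$ is the cell
assigned to its witness. The bag of that cell contains both objects. One
can test in constant time whether a given cell is the home of a given
pair.

\begin{lemma}\label{lemma:sample}
One can sample each ordered intersecting pair of $U$ independently with
probability $q$, in $O(\nu+q\kappa\nu)$ expected time.
\end{lemma}

\begin{proof}
There are $O(\kappa\nu)$ triples $(c,v,u)$ with distinct $v,u\in B_c$.
Sample each with probability $q$, using geometric variables to skip from
one sampled triple to the next. Keep the pair if $c$ is its home.
\end{proof}

\begin{lemma}\label{lemma:count}
Let the objects have numerical ranks, and let $U'$ contain each object
of $U$ independently with probability $p$. In
$O(\nu\lceil p\kappa\rceil^{\tau/2+\gamma})$ expected time one can
count, for every $v\in U$, its neighbors in $U'$ of larger rank.
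\end{lemma}

\begin{proof}
Let $k=\lceil p\kappa\rceil$. For each cell $c$, split $B_c$ and
$B_c\cap U'$ into groups of at most $k$ objects. The expected number of
pairs of groups is $O(\kappa/k)$. To each such pair apply
Fact~\ref{fact:count}, with the predicate ``$u$ has larger rank than
$v$, they intersect, and $c$ is the home of $(v,u)$''. The rank test
involves one real of each object. The rest is semi-algebraic in the $d$
parameters of each object, by quantifier elimination. Since
$2d/(d+1)=1+\tau/2$, the cell costs $O(\kappa k^{\tau/2+\gamma})$
expected time. Adding up over the $O(\nu/\kappa)$ cells counts every
pair once.

For polygons, the points assigned to $c$ form a convex set. Two edges
cross in this set if and only if each of them, clipped to the set, meets
the line through the other. Store the clipped edges with the objects.
The remaining tests are then point--line sidedness tests, each involving
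two reals of either object. So Fact~\ref{fact:count} applies with $d=3$.
\end{proof}

\section{Testing a density threshold}
\label{sec:test}

For a piece $\Pi$ and disjoint sets $K,X\subseteq\Pi$, define
\[
  F_K(X)=e(X)+e(X,\partial\cup K),\qquad F(X)=F_\emptyset(X).
\]
Thus $F_K(X)=F(K\cup X)-F(K)$.

\begin{defn}
A set $K\subseteq\Pi$ is \emph{$\lambda$-correct} if
\begin{enumerate}
\item[(i)] $F(K)\ge(\lambda-\xi\kappa)|K|$, and
\item[(ii)] $F_K(X)\le(\lambda+\xi\kappa)|X|$ for all
$X\subseteq\Pi\setminus K$.
\end{enumerate}
\end{defn}

Fix a multiple $\lambda$ of $\xi\kappa$ in $[0,10\kappa]$. Our goal is a
$\lambda$-correct set in each piece. There are two cases, separated by
the value $\kappa=\xi^{-C_0}$. The constant $C_0$ is fixed in
Section~\ref{sec:large}.

\subsection{Small bags: refining an order}
\label{sec:small}

Assume $\kappa\le\xi^{-C_0}$, so that $N=\xi^{-O(1)}$. Let
$J=O(\log(1/\xi))$ be a power of two with $2^{-J}N^2\le\xi/2$. Put
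\[
  h=\frac{\xi\kappa}{32J},\qquad \alpha=\frac1{64J},\qquad
  \eta=\frac{h}{64\kappa},
\]
and, for $0\le i\le J$,
\[
  \lambda_i=\lambda+16ih,\qquad
  \beta_i=\tfrac12-16i\alpha\in[\tfrac14,\tfrac12],\qquad
  M_i=2^{-i}N^2.
\]
The sampling rates are $q=CJ/(\alpha h)$ and $p=CJ/(\eta^2\kappa)$, each
rounded up to a power of two and capped at $1$.

\subsubsection{The algorithm}

We describe the algorithm for one piece $\Pi$. All pieces run in
lockstep and share the calls to Lemmas~\ref{lemma:sample}
and~\ref{lemma:count}.

The state is a set $K\subseteq\Pi$, initially empty, and a total order
on $A=\Pi\setminus K$, initially arbitrary. An \emph{arc} $(v,u)$ is an
edge inside $A$, directed so that $u$ is above $v$. For $X\subseteq A$,
let $\out(X)$ be the number of arcs from $X$ to $A\setminus X$. The
\emph{load} $\ell(v)$ of $v\in A$ is its number of neighbors in
$\partial\cup K$, plus the number of arcs leaving it. Summing over $X$
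gives
\begin{equation}\label{eq:load}
  \ell(X)=F_K(X)+\out(X).
\end{equation}

In iteration $i=0,\dots,J-1$, put $\mu=\lambda_i+8h$ and
$\beta=\beta_i-\alpha$, and let
\[
  g(s)=(1-\beta)\,s_+ +(\beta+2\alpha)\,(s-1)_+ .
\]
The iteration does the following, with fresh randomness.
\begin{enumerate}
\item[(I)] Apply Lemma~\ref{lemma:count} with rate $p$, ranking
$\partial\cup K$ above $A$. Divide the counts by $p$ to get estimates
$\wt\ell(v)$ of the loads.
\item[(II)] Using Lemma~\ref{lemma:sample}, form a set $Q$ that contains
each arc independently with probability $q$.
\item[(III)] Using Fact~\ref{fact:flow}, compute
$\Delta\in\{0,\dots,N+1\}^A$ that maximizes
\[
  \Psi(\Delta)=\sum_{v\in A}(\wt\ell(v)-\mu)\Delta_v
  -\frac1q\sum_{(v,u)\in Q}g(\Delta_v-\Delta_u).
\]
\item[(IV)] As $|A|\le N$, some value $\theta\in\{1,\dots,N+1\}$ is not
taken by $\Delta$. Move $Z=\{v:\Delta_v>\theta\}$ from $A$ to $K$. Sort
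the remaining objects so that larger $\Delta$ is higher, breaking ties
by the old order.
\end{enumerate}
After the last iteration, return $K$.

\subsubsection{Analysis}

The increments $\sigma(s)=g(s+1)-g(s)$ at integers $s$ are
\[
  \sigma(s)=0\ \ (s\le-1),\qquad \sigma(0)=1-\beta,\qquad
  \sigma(s)=1+2\alpha\ \ (s\ge1).
\]
For $X\subseteq A$ define two sums over arcs $(v,u)$:
\[
  \cost(\Delta,X)=\sum_{v\in X,\,u\notin X}\sigma(\Delta_v-\Delta_u),
  \qquad
  \save(\Delta,X)=\sum_{v\notin X,\,u\in X}\sigma(\Delta_v-\Delta_u-1).
\]
A tilde over $\out$, $\cost$ or $\save$ means that the sum is restricted
to $Q$ and divided by $q$. With $\mathbf 1_X$ the indicator vector of
$X$, we have
\begin{equation}\label{eq:raise}
  \Psi(\Delta+\mathbf 1_X)-\Psi(\Delta)
  =\wt\ell(X)-\mu|X|-\wt\cost(\Delta,X)+\wt\save(\Delta,X).
\end{equation}

The next lemma transfers inequalities from the samples to the graph. Its
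error term depends only on $|X|$ and on the support $\supp\Delta$, the
set of objects with $\Delta_v>0$.

\begin{lemma}\label{lemma:transfer}
Fix the state at the start of an iteration. With probability at least
$1-\xi^4$, the following hold for all $X\subseteq A$, all
$\Delta\in\{0,\dots,N+1\}^A$, and all $w\in[0,2]$.
\begin{enumerate}
\item[(A)] If
$\wt\ell(X)+\wt\save(\Delta,X)\le\mu|X|+\wt\cost(\Delta,X)$, then
\[
  \ell(X)+(1-\alpha)\save(\Delta,X)\le
  \mu|X|+(1+\alpha)\cost(\Delta,X)+h\,(|X|+|\supp\Delta|).
\]
\item[(B)] If $\wt\ell(X)\ge\mu|X|+w\,\wt\out(X)$, then
$\ell(X)\ge(\mu-h)|X|+(1-\alpha)\,w\,\out(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A rate of $1$ gives exact values. Otherwise we use
Lemma~\ref{lemma:bernstein}. It shows that
$|\wt\ell(v)-\ell(v)|\le\eta(\ell(v)+\kappa)$ for all $v\in A$, except
with probability $2Ne^{-CJ/8}$.

Let $j=|X|+|\supp\Delta|$. At most $(N(N+2))^j$ pairs $(\Delta,X)$ have
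a given value of $j$, since such a pair is described by the $j$ items
$(v,0)$ for $v\in X$ and $(v,\Delta_v)$ for $v\in\supp\Delta$. For a
fixed pair, let $W$ be one of $\cost(\Delta,X)$, $\save(\Delta,X)$ and
$\out(X)$. Then
\[
  |\wt W-W|\le\alpha W/4+hj/8,
\]
except with probability $2e^{-CJj/256}$. As $2^J\ge N^2/\xi$, a union
bound shows that all these estimates hold with probability at least
$1-\xi^4$. For $\out(X)$ we use the estimate with $\Delta=0$, where
$j=|X|$.

Substituting the estimates into the hypothesis of (A) gives
\[
  (1-\eta)\ell(X)+(1-\tfrac\alpha4)\save
  \le(\mu+\eta\kappa)|X|+(1+\tfrac\alpha4)\cost+hj/4 .
\]
Divide by $1-\eta$, and use $\mu\le12\kappa$, $\eta\kappa=h/64$ and
$\eta\le\alpha/32$. Similarly, the hypothesis of (B) gives
\[
  (1+\eta)\ell(X)\ge(\mu-\eta\kappa-h/4)|X|
  +(1-\tfrac\alpha4)\,w\,\out(X),
\]
and we divide by $1+\eta$.
\end{proof}

\begin{lemma}\label{lemma:invariant}
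Suppose that the conclusion of Lemma~\ref{lemma:transfer} holds in every
iteration. Then, after $i$ iterations, $F(K)\ge\lambda|K|$ and
\begin{equation}\label{eq:inv}
  F_K(X)+\beta_i\,\out(X)\le\lambda_i|X|+M_i
  \qquad\text{for all }X\subseteq A.
\end{equation}
\end{lemma}

\begin{proof}
For $i=0$, the left side of \eqref{eq:inv} is at most
$\ell(X)\le N^2$. Assume the claim for $i$, and let $\Delta$ be the
maximizer found in step (III). Write $K'=K\cup Z$ and
$A'=A\setminus Z$, and let $\out'$ refer to the new order on $A'$.

\emph{The set $Z$ is dense.} Subtracting $\mathbf 1_Z$ from $\Delta$
does not increase $\Psi$. Since the level $\theta$ is empty, every arc
$(v,u)$ leaving $Z$ has $\Delta_v-\Delta_u\ge2$, and its term $g$ drops
by $1+2\alpha$. The terms of the arcs entering $Z$ remain zero. Hence
$\wt\ell(Z)\ge\mu|Z|+(1+2\alpha)\wt\out(Z)$. Apply (B) and
\eqref{eq:load}. As $(1-\alpha)(1+2\alpha)\ge1$, we get
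\begin{equation}\label{eq:dense}
  F_K(Z)\ge\lambda_i|Z|.
\end{equation}
In particular, $F(K')=F(K)+F_K(Z)\ge\lambda|K'|$.

\emph{Few objects move.} Let $P=\supp\Delta$. The same argument,
subtracting $\mathbf 1_P$, gives
$\wt\ell(P)\ge\mu|P|+(1-\beta)\wt\out(P)$. As
$(1-\alpha)(1-\beta)\ge1-\beta_i$, part (B) and \eqref{eq:load} give
\[
  F_K(P)+\beta_i\,\out(P)\ge(\lambda_i+7h)|P|.
\]
Comparing this with \eqref{eq:inv} yields $h|P|\le M_i/7$.

\emph{The new order is better.} Let $X\subseteq A'$. All the entries of
$\Delta$ on $X$ are at most $N$, so $\Delta+\mathbf 1_X$ is feasible and
\eqref{eq:raise} is at most zero. By (A), \eqref{eq:load}, the bound on
$|P|$, and $\mu+h\le\lambda_{i+1}$,
\[
  F_K(X)+\bigl[\out(X)-(1+\alpha)\cost(\Delta,X)
  +(1-\alpha)\save(\Delta,X)\bigr]\le\lambda_{i+1}|X|+M_i/7 .
\]
Consider the contribution to the bracket of an edge between $x\in X$ and
$y\in A\setminus X$.
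\begin{itemize}
\item Suppose $y\in Z$, so that $\Delta_y\ge\Delta_x+2$. An arc $(x,y)$
contributes $1$. An arc $(y,x)$ contributes
$(1-\alpha)(1+2\alpha)\ge1$.
\item Suppose $y\in A'$ is above $x$ in the new order. An arc $(x,y)$
has $\Delta_x\le\Delta_y$, and contributes at least
$1-(1+\alpha)(1-\beta)\ge\beta-\alpha$. An arc $(y,x)$ has
$\Delta_y>\Delta_x$, and contributes at least
$(1-\alpha)(1-\beta)\ge1/2\ge\beta-\alpha$.
\item Suppose $y\in A'$ is below $x$ in the new order. An arc $(x,y)$
contributes $1-(1+\alpha)(1+2\alpha)\ge-4\alpha$. An arc $(y,x)$
contributes $0$.
\end{itemize}
Let $r$ be the number of old arcs from $X$ to $A'\setminus X$. Since
$F_{K'}(X)=F_K(X)+e(X,Z)$, we conclude that
\begin{equation}\label{eq:new}
  F_{K'}(X)+(\beta_i-2\alpha)\,\out'(X)-4\alpha r
  \le\lambda_{i+1}|X|+M_i/7 .
\end{equation}

To eliminate $r$, apply \eqref{eq:inv} to $X\cup Z$. We have
$F_K(X\cup Z)=F_K(Z)+F_{K'}(X)$ and $\out(X\cup Z)\ge r$. By
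\eqref{eq:dense} and $\beta_i\ge1/4$,
\[
  F_{K'}(X)+r/4\le\lambda_i|X|+M_i .
\]
Add $16\alpha$ times this inequality to \eqref{eq:new}, and divide by
$1+16\alpha$. The coefficient of $\out'(X)$ becomes
\[
  \frac{\beta_i-2\alpha}{1+16\alpha}\ge\beta_i-10\alpha\ge\beta_{i+1}.
\]
The right side becomes at most $\lambda_{i+1}|X|+(1/7+16\alpha)M_i$.
Since $16\alpha\le1/4$, this proves \eqref{eq:inv} for $i+1$.
\end{proof}

\begin{lemma}\label{lemma:small}
The set returned for a given piece is $\lambda$-correct with probability
at least $1-\xi^3$. The total expected time is $O^*(\nu\xi^{-\tau})$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:invariant} applies with probability at least
$1-J\xi^4\ge1-\xi^3$. It gives (i) directly. It also gives (ii), since
$\lambda_J=\lambda+\xi\kappa/2$, and $M_J\le\xi\kappa|X|/2$ for nonempty
$X$.

We have $p\kappa=O(J^3/\xi^2)$ and $q\kappa=O(J^3/\xi)$. So step (I)
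takes $O^*(\nu\xi^{-\tau})$ expected time, and step (II) takes
$O^*(\nu/\xi)$. In step (III), the instance of a piece has size
$O(N^2)=\xi^{-O(1)}$. After scaling by a power of two, its numbers are
integers of magnitude $\xi^{-O(1)}$. Hence the overhead in
Fact~\ref{fact:flow} is $O^*(1)$, and step (III) takes $O^*(\nu/\xi)$
expected time over all pieces. Step (IV) takes $O(\nu\log N)$ time.
There are $J$ iterations.
\end{proof}

\subsection{Large bags: grouping similar objects}
\label{sec:large}

Now assume $\kappa>\xi^{-C_0}$. The pieces may be too large to absorb
the overhead of the flow algorithm, so we compress them instead. Fix a
piece $\Pi$, write $V=V_\Pi$, and put $\delta=\xi\kappa/4$.

\subsubsection{The algorithm}

\begin{enumerate}
\item[(I)] Draw $O((|V|/\delta)\log(1/\xi))$ random objects of $V$ (none
if $|V|\le\delta$). Partition $\Pi$ into \emph{classes}, according to
which of the sampled objects they intersect. Let $[u]$ be the class of
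$u$. Treat $P_0=V\setminus\Pi$ as one more class.
\item[(II)] For classes $P\subseteq\Pi$ and $P'$, let $f(P,P')$ be the
fraction of the pairs in $P\times P'$ that intersect, where an object
intersects itself. Compute symmetric nonnegative estimates $\wt f$ with
additive error $\delta/N$, by sampling pairs.
\item[(III)] Return a union of classes $K\subseteq\Pi$ that maximizes
$\wt F(Y)-\lambda|Y|$ over all $Y\subseteq\Pi$, where
\[
  \wt F(Y)=\sum_{u\in Y}\sum_{v\in P_0}\wt f([u],P_0)
  +\frac12\sum_{u\in Y}\sum_{v\in Y}\wt f([u],[v]).
\]
\end{enumerate}
The function $\wt F$ is a quadratic polynomial in the numbers
$|Y\cap P|$, with nonnegative coefficients. It is convex in each of them
separately, so some maximizer is indeed a union of classes. For
indicator variables of classes we have $xy=x-x(1-y)$, so this maximizer
is found by one minimum cut in a directed graph on the classes.

\subsubsection{Analysis}

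\begin{lemma}\label{lemma:large}
If $C_0$ is large enough, the set returned for a given piece is
$\lambda$-correct with probability at least $1-\xi^3$. The total
expected time is $O^*(\nu/\xi)$.
\end{lemma}

\begin{proof}
We have $N/\delta=O(\xi^{-3})$. By Fact~\ref{fact:net} there are
$\xi^{-O(1)}$ classes. Also, with probability at least $1-\xi^4$, any
two objects $u,u'\in\Pi$ of one class satisfy
$|\Gamma(u)\triangle\Gamma(u')|\le\delta$. By Chernoff's inequality,
$\xi^{-O(1)}$ samples make all the estimates of step (II) accurate with
probability at least $1-\xi^4$. Assume both events.

Let $T\subseteq\Pi$ be a union of classes, and let
$X\subseteq\Pi\setminus T$. We claim that
\begin{equation}\label{eq:classes}
  \bigl|F_T(X)-(\wt F(T\cup X)-\wt F(T))\bigr|\le\xi\kappa|X|.
\end{equation}
Let $a(u,v)\in\{0,1\}$ indicate that $u$ and $v$ intersect. Then
\[
  F_T(X)+\frac{|X|}2=\sum_{u\in X}\ \sum_{v\in P_0\cup T}a(u,v)
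  +\frac12\sum_{u\in X}\sum_{v\in X}a(u,v).
\]
Replace $a(u,v)$ by the average of $a(u',v)$ over $u'\in[u]$. This
changes the right side by at most $\delta$ for each $u\in X$. The first
double sum is now expressed exactly by $f$, since $P_0\cup T$ is a union
of classes. The second becomes
$\sum_{v\in X}\sum_{u'\in\Pi}z_{u'}a(u',v)$, where
$z_{u'}=|X\cap[u']|/|[u']|\le1$. Averaging over the class of $v$ changes
it by at most $\delta$ for each $v\in X$, and expresses it by $f$ as
well. Finally, replacing $f$ by $\wt f$ costs at most
$|V|\delta/N\le\delta$ for each $u\in X$. The total error is at most
$(3\delta+1/2)|X|\le\xi\kappa|X|$, which proves \eqref{eq:classes}.

By maximality, $\wt F(K)\ge\lambda|K|$, and
$\wt F(K\cup X)-\wt F(K)\le\lambda|X|$ for $X\subseteq\Pi\setminus K$.
So \eqref{eq:classes} gives (i) with $T=\emptyset$, and (ii) with $T=K$.

For the running time, let $b_\Pi$ be the total size of the bags of the
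cells owned by $\Pi$. Thus $\sum_\Pi b_\Pi=O(\nu)$. We list the objects
of $\Pi$ that intersect a sampled object by scanning those of these bags
that contain it. This takes $O(\kappa b_\Pi/|V|)$ expected time per
sample. The partition into classes is refined in time proportional to
the length of this list. So step (I) takes
$O(b_\Pi\xi^{-1}\log(1/\xi))$ expected time. Steps (II) and (III) take
$\xi^{-O(1)}$ time, apart from writing $K$, with an exponent that does
not depend on $C_0$. Choose $C_0\ge2$ larger than this exponent. These
steps then take $O(\kappa)$ time for each of the $O(\nu/\kappa)$ pieces.
\end{proof}

\subsection{Summary}

Lemmas~\ref{lemma:small} and~\ref{lemma:large} give the following.

\begin{lemma}\label{lemma:test}
Given the bags and pieces of $U$, and a multiple $\lambda$ of
$\xi\kappa$ in $[0,10\kappa]$, one can compute a set
$K(\lambda)\subseteq U\setminus\partial$ in $O^*(\nu\xi^{-\tau})$
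expected time. For each piece $\Pi$, the set $K(\lambda)\cap\Pi$ is
$\lambda$-correct with probability at least $1-\xi^3$.
\end{lemma}

\section{A $(1+\eps)$-approximation for the densest subset}

\subsection{The algorithm}

Let $\varphi$ be the allowed failure probability. The algorithm works in
rounds, starting from $U_1=\D$, and stops when $U_j$ is empty. Round $j$
uses $U=U_j$, and its accuracy $\xi=\xi_j$ is the largest power of two
not exceeding $\eps/(Cj^2)$. It computes the bags and pieces of $U$
once. It then performs $k=\lceil8\ln(2^{j+2}/(\xi\varphi))\rceil$
independent \emph{trials}, as follows. Call a set \emph{large} if it has
more than $\nu/8$ objects.
\begin{enumerate}
\item[(I)] Set $K(0)=U\setminus\partial$, which is large, and is
$0$-correct in every piece. Compute $K(10\kappa)$ by
Lemma~\ref{lemma:test}. If it is large, end the trial with no output.
\item[(II)] By binary search over the multiples of $\xi\kappa$, find
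$\lambda$ such that $K(\lambda)$ is large and $K(\lambda+\xi\kappa)$ is
not. No monotonicity is needed for this.
\item[(III)] Record $K(\lambda)\cup\partial$ as a \emph{candidate}, and
\emph{vote} for the objects of $K(\lambda+\xi\kappa)\cup\partial$.
\end{enumerate}
The set $U_{j+1}$ consists of the objects that receive more than $k/2$
votes. The density of every candidate is estimated
(Lemma~\ref{lemma:select}), and in the end the candidate with the
largest estimate is returned.

\subsection{Analysis}

A trial votes for at most $(1/8+\xi)\nu\le\nu/4$ objects. Hence
$|U_{j+1}|\le|U_j|/2$. Call a candidate of round $j$ \emph{good} if its
density is at least $\rho(U_j)-163\,\xi\kappa$.

\begin{lemma}\label{lemma:round}
With probability at least $1-\varphi/2^{j+1}$, round $j$ records a good
candidate or $\rho(U_{j+1})\ge(1-\xi_j)\rho(U_j)$.
\end{lemma}

\begin{proof}
Let $S$ be a densest subset of $U$, and let $\rho=\rho(U)$. The claim is
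trivial if $\rho=0$. Consider one trial, and imagine that all $10/\xi$
sets $K(\cdot)$ are computed in advance. A piece is \emph{spoiled} if
one of these sets is not correct in it, which has probability at most
$10\xi^2$. By Markov's inequality, with probability at least $1-10\xi$
the spoiled pieces hold at most $\xi\nu$ objects. Assume this event.

If $\lambda'>0$ and $K(\lambda')$ is large, then summing (i) over the
unspoiled pieces gives
\[
  e(K(\lambda')\cup\partial)\ge
  (\lambda'-\xi\kappa)(|K(\lambda')|-\xi\nu).
\]
For $\lambda'=10\kappa$ the right side would exceed
$\kappa\nu\ge e(U)$. So the trial does not end in step (I). For the
value $\lambda$ found in step (II), since $|\partial|\le\xi\nu$,
\[
  \nabla(K(\lambda)\cup\partial)\ge(\lambda-\xi\kappa)(1-16\xi)
  \ge\lambda-161\,\xi\kappa .
\]
This is trivially true also when $\lambda=0$.

Suppose the candidate is not good. Then $\lambda+2\xi\kappa<\rho$. Take
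an unspoiled piece $\Pi$, and put $K=K(\lambda+\xi\kappa)\cap\Pi$ and
$X=(S\cap\Pi)\setminus K$. Every neighbor of $X$ in $S\setminus X$ lies
in $\partial\cup K$. By Observation~\ref{obs:remove} and (ii),
\[
  \rho|X|\le e(S)-e(S\setminus X)\le F_K(X)
  \le(\lambda+2\xi\kappa)|X|,
\]
so $X$ is empty. Therefore, for each fixed $v\in S$, the probability
that a trial neither records a good candidate nor votes for $v$ is at
most $10\xi+10\xi^2\le1/4$.

By Hoeffding's inequality, the probability that the round has no good
candidate and $v\notin U_{j+1}$ is at most $e^{-k/8}$. Let $L$ be the
number of edges of $S$ with an endpoint outside $U_{j+1}$ if there is no
good candidate, and let $L=0$ otherwise. Then
$\mathbb E[L]\le2e^{-k/8}e(S)$. By Markov's inequality and the choice of
$k$, we have $L\le\xi e(S)$ with probability at least
$1-\varphi/2^{j+1}$. In that case, either there is a good candidate, or
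$\nabla(S\cap U_{j+1})\ge(1-\xi)\rho$.
\end{proof}

\begin{lemma}\label{lemma:select}
The density of a candidate can be estimated up to an additive error of
$\xi\kappa$, with high probability, in
$O(\nu+\nu^{1-\gamma}\xi^{-1-\gamma}\log n)$ time.
\end{lemma}

\begin{proof}
Mark the objects of the candidate $Y$. Of the $O(\kappa\nu)$ triples in
the proof of Lemma~\ref{lemma:sample}, exactly $2e(Y)$ consist of an
intersecting pair of $Y$ and its home. So $O(\xi^{-2}\log n)$ random
triples estimate $e(Y)$ up to $\xi\kappa\nu/8$, which suffices because
$Y$ is large. Alternatively, $e(Y)$ can be computed exactly in
$O(\nu^2)$ time. Take the cheaper option, and use
$\min(x,y)\le x^{(1-\gamma)/2}y^{(1+\gamma)/2}$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{theo:main}
Fix $\gamma>0$. Let $\D$ be a set of $n$ disks of arbitrary radii,
segments, or polygons with $O(1)$ vertices, in the plane. Let
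$\eps\in(0,1)$ and $n^{-O(1)}\le\varphi\le1/2$. One can compute, in
\[
  O\Bigl(n\log n+\frac{n}{\eps^{1+\gamma}}\log\frac1\varphi\Bigr)
\]
expected time, a subset of $\D$ that is a $(1+\eps)$-approximation to
the densest subset with probability at least $1-\varphi$. The same holds
for any family of connected planar objects with $d\ge3$ degrees of
freedom, with the exponent $1+\gamma$ replaced by $2-4/(d+1)+\gamma$.
\end{theorem}

\begin{proof}
With probability at least $1-\varphi$, the conclusions of
Lemmas~\ref{lemma:bags}, \ref{lemma:round} and~\ref{lemma:select} hold
in all rounds. Write $\rho=\rho(\D)\ge1/2$. Then $\kappa=O(\rho)$ in
every round, and $\sum_j\xi_j\le2\eps/C$. Up to and including the first
round with a good candidate, we have $\rho(U_j)\ge(1-2\eps/C)\rho>0$.
Since $U_j$ eventually becomes empty, such a round exists. Its good
candidate has density $(1-O(\eps/C))\rho$, and all the estimates are
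accurate up to $O(\eps\rho/C)$. The hidden constants do not depend on
the constant $C$ in the definition of $\xi_j$. So the output has density
at least $\rho/(1+\eps)$, if this constant is large enough.

Round $j$ has at most $n/2^{j-1}$ objects. It runs
$O(j+\log(1/\xi_j)+\log(1/\varphi))$ trials, each making
$O(\log(1/\xi_j))$ calls to Lemma~\ref{lemma:test}. Apart from the
estimates, its expected time is
\[
  O\bigl(2^{-j}n\log n
  +2^{-j}j^{O(1)}\,n\,\eps^{-\tau-\gamma}\log(1/\varphi)\bigr).
\]
These bounds sum to the one claimed. There are $O(\log^2n)$ candidates,
and $\xi_j=\Omega(\eps/\log^2n)$. So, beyond marking, all the estimates
take $n^{1-\gamma}\eps^{-1-\gamma}\log^{O(1)}n=O(n\eps^{-1-\gamma})$
time.
\end{proof}

\section{Lower bounds}

\begin{theorem}\label{theo:lb}
Fix $a\ge1$. A randomized algebraic decision tree of bounded degree that
finds an $a$-approximation to the densest subset of $n$ congruent disks,
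with probability at least $2/3$, has depth $\Omega(n\log n)$.
\end{theorem}

\begin{proof}
Deciding whether reals $x_1,\dots,x_n$ are distinct requires depth
$\Omega(n\log n)$ in this model, even with two-sided error
\cite{gkms97}. Fix generic vectors $o_i$ of length less than $1$. Let
the $i$th disk have radius $r$ and center $(x_i,0)+ro_i$. For small
$r>0$, two disks intersect exactly when their numbers are equal. We
simulate the tree for $r\to0^+$. The limiting sign of a test polynomial
is determined by its $O(1)$ coefficients as a polynomial in $r$, so the
depth grows by a constant factor.

Suppose there is a duplicate, so that the maximum density $\rho$ is
positive. Let $Y$ be a correct output, and let $Y'$ be its non-isolated
disks. Then $\rho|Y|/a\le e(Y)=e(Y')\le\rho|Y'|$. So a random member of
$Y$ has a duplicate with probability at least $1/a$, and this is checked
by $n-1$ comparisons. Repeating the whole procedure $O(a)$ times decides
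distinctness.
\end{proof}

\emph{Hopcroft's problem} asks whether one of $n$ points lies on one of
$n$ lines. We take the points to be distinct and integral, and the lines
to be of the form $y=ax+b$ with integers $a,b$. The best known running
time is $O(n^{4/3})$ \cite{cz22}, and this is optimal for a restricted
class of algorithms \cite{e96}.

\begin{theorem}\label{theo:hopcroft}
Suppose that, for some $c\ge0$ and all $\eps$, a $(1+\eps)$-approximation
to the densest subset of $n$ disks can be computed in
$n^{1+o(1)}\eps^{-c}$ time. Then Hopcroft's problem can be solved in
$n^{1+2c+o(1)}$ time. For $c<1/6$ this is polynomially faster than
$n^{4/3}$.
\end{theorem}

\begin{proof}
We build two clusters of disks, $\D^+$ and $\D^-$, and then translate
them far apart. Choose a box containing the input points and one point
at least a unit above all the lines. In both clusters, replace each
input point by two tiny disjoint disks next to it. Replace each line by
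a huge disk that, inside the box, closely follows the halfplane above
the line. This halfplane is lowered by $1/2$ in $\D^+$ and raised by
$1/2$ in $\D^-$. The huge disks of a cluster pairwise intersect. A tiny
disk meets a huge one in $\D^+$ if its point is on or above the line,
and in $\D^-$ if its point is strictly above the line.

Add to each cluster two disks, away from the rest, that intersect each
other in $\D^-$ but not in $\D^+$. A cluster now has $s=3n+2$ disks. Add
$s$ more \emph{universal} disks, each containing all of these. If there
are $I$ incidences, then $e(\D^+)-e(\D^-)=2I-1$.

Each cluster is its own densest subset. Indeed, let $X$ be a nonempty
proper subset. If $X$ misses a universal disk, adding it brings
$|X|>\nabla(X)$ edges. Otherwise, adding any disk brings at least
$s>\nabla(X)$ edges.

The densities of the two clusters differ by at least $1/(2s)$, and the
larger one, $\rho$, is less than $s$. A set with at least half of its
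disks in the sparser cluster thus has density at most $\rho-1/(4s)$.
With $\eps=1/(4s^2)$, this is less than $\rho/(1+\eps)$. So the output
has most of its disks in the denser cluster, which is $\D^+$ if and only
if $I\ge1$.
\end{proof}

\section{Conclusions}

For every fixed $\eps$, the complexity of computing a
$(1+\eps)$-approximation to the densest subset of disks is
$\Theta(n\log n)$, and the upper bound extends to all connected planar
objects of constant description complexity. The right exponent of
$1/\eps$ remains open. For disks it is at most $1+\gamma$, and
conditionally at least $1/6$. Both the edge sampling and the range
counting in Section~\ref{sec:small} cost about $1/\eps$ per disk, so a
smaller exponent would require improving both. It would also be
interesting to match our bound with a deterministic algorithm, or for
balls in higher dimensions.

\appendix

\section{Bernstein's inequality}

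\begin{lemma}\label{lemma:bernstein}
Let $W$ be a sum of numbers in $[0,2]$. Sample each of them
independently with probability $q$, and let $\wt W$ be the sum of the
sample divided by $q$. For $\alpha\in(0,1]$ and $t>0$,
\[
  \mathbb P\bigl[\,|\wt W-W|>\alpha W+t\,\bigr]\le2e^{-\alpha qt/8}.
\]
\end{lemma}

\begin{proof}
The variable $q\wt W/2$ is a sum of independent variables in $[0,1]$,
with mean $m=qW/2$. Put $s=\alpha m+qt/2$. By Bernstein's inequality, it
deviates from $m$ by more than $s$ with probability at most
$2\exp(-s^2/(2m+2s/3))$. Since $m\le s/\alpha$, we have
$s^2/(2m+2s/3)\ge3\alpha s/8\ge\alpha qt/8$.
\end{proof}

\end{document}
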